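\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1} {\sl #2}\par\smallskip}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}

\title{Regular Objects, Conjugation and Subfactors of Depth Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An irreducible subfactor of finite index and depth two comes from a Hopf
algebra. Enock and Nest extended this theorem to infinite index and locally
compact quantum groups, assuming a regular operator valued weight. It is shown
that the extension is false without that assumption. Every injective factor of
type II$_\infty$ or III has an irreducible self--conjugate endomorphism $\rho$,
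with $\rho^2$ a multiple of $\rho$, such that no step of its Jones tower is a
crossed product by a locally compact quantum group.

Furthermore, the injective factor of type III$_1$ has a continuum of
irreducible subfactors of depth two admitting no operator valued weight at all.
The construction rests on a half--sided modular inclusion of injective factors
with trivial relative commutant.
\end{abstract}

\section{Introduction}

This paper is concerned with whether a regular object and a conjugation are
enough to produce a quantum group. Pinzari and Roberts \cite{PR} showed that a
regular object turns a tensor category of Hilbert spaces into a category of
representations of a multiplicative unitary. They went on to compare several
notions of conjugate for infinite dimensional objects, and suggested that
conjugates might take over the role of the regularity condition of \cite{BS}.
Some such condition is needed, since a multiplicative unitary can be too
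singular to describe a quantum group \cite{BSV}.

The question has a particularly definite form for endomorphisms of a factor.
Here there is no choice to be made, as modular theory provides the conjugation
\cite{L2}, \cite[\S4]{PR}, and the absorbing property of a regular object is
the condition that a subfactor have depth two. For finite index the answer is
Ocneanu's theorem, proved in \cite{L3}, \cite{Sz}, \cite{D}: an irreducible
inclusion of depth two is a crossed product by a finite dimensional Hopf
$C^*$--algebra. Infinite index inclusions with conditional expectations were
taken up in \cite{HO}. The general result is due to Enock and Nest \cite{EN},
\cite{E}, with a converse by Vaes \cite{V}. It yields a locally compact quantum
group in the sense of \cite{KV}, but under two analytic hypotheses: there must
be an operator valued weight, and the weights derived from it must be
semifinite on two relative commutants of the Jones tower. The restrictions in
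question become the Haar weights. One would like to deduce these hypotheses
from depth two, as Weil deduces the Haar measure from a measure class. To our
knowledge it has not been decided whether this can be done.

We show that it cannot, even for injective factors. Every injective factor $P$
of type II$_\infty$ or III has an endomorphism $\rho$ satisfying
$$(\rho,\rho)=\C,\qquad \bar\rho\simeq\rho,\qquad
\rho^2\simeq\rho\oplus\rho\oplus\cdots,\eqno(1.1)$$
so that $\rho(P)\subset P$ is irreducible of depth two, and yet no step of the
Jones tower is a crossed product by a locally compact quantum group
(Theorem 5.2). These inclusions have an operator valued weight, and it is the
second hypothesis that fails. The first can fail too: each countable subfield
of $\R$ gives a subfactor of the injective III$_1$ factor satisfying (1.1) with
no operator valued weight, and the field is an invariant of the subfactor
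(Theorem 5.4).

The idea is simple. The translations $\alpha_b$, $b>0$, of a half--sided modular
inclusion \cite{Bo}, \cite{Wi} are endomorphisms which the modular conjugation
makes self--conjugate. Nevertheless $\alpha_b$ is in no sense an inverse of
itself, because a sum of positive numbers is never zero. Passing to the crossed
product by the dilations merges all the $\alpha_b$ into a single sector $\rho$,
which then absorbs itself. The order of the real line remains visible in the
intertwiners of $\rho^3$, and this rules out a quantum group.

For $\rho$ to be irreducible, we use a half--sided modular inclusion with
trivial relative commutant. Such inclusions were first found by Longo, Tanimoto
and Ueda \cite{LTU} using free products, and then by Lechner and Scotford
\cite{LS} using a deformation. We need an injective one, with a stronger form
of irreducibility, and construct it in Section 3. Section 2 isolates the
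obstruction, Section 4 constructs $\rho$ and determines the tensor category it
generates, and Section 5 draws the conclusions.

Throughout, Hilbert spaces are separable, von Neumann algebras have separable
predual, and endomorphisms are normal and unital. Weights and operator valued
weights are normal, semifinite and faithful. The endomorphisms of a properly
infinite factor $P$ form a tensor $W^*$--category with arrows
$$(\rho,\sigma):=\{t\in P: t\rho(x)=\sigma(x)t,\ x\in P\},$$
where $t\times1_\tau=t$ and $1_\tau\times t=\tau(t)$. Let $P$ act standardly
with modular conjugation $J_P$. Following \cite[\S4]{PR}, $\sigma$ is a
{\it conjugate} of $\rho$ if there is an antiunitary operator $A$ with
$$A\rho(x)A^*=J_PxJ_P,\qquad AJ_PxJ_PA^*=\sigma(x),\qquad x\in P.\eqno(1.2)$$
This is Longo's conjugate, corresponding to the conjugate bimodule.

\section{Regular Objects and Depth Two}

Given an inclusion $P_0\subset P_1$, we let $P_1$ act standardly with
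conjugation $J_1$ and set $P_2:=J_1P_0'J_1$. Any triple isomorphic to
$P_0\subset P_1\subset P_2$ is called a {\it basic construction}, and iteration
gives the {\it Jones tower} $(P_n)$. The inclusion is {\it irreducible} if
$P_0'\cap P_1=\C$, and has {\it depth two} if
$$P_0'\cap P_1\subset P_0'\cap P_2\subset P_0'\cap P_3$$
is a basic construction. An operator valued weight $E_1$ from $P_1$ to $P_0$
induces operator valued weights $E_n$ from $P_n$ to $P_{n-1}$. It is called
{\it regular} if $E_2$ is semifinite on $P_0'\cap P_2$ and $E_3$ is semifinite
on $P_1'\cap P_3$. The theorem of Enock and Nest (\cite{EN}, \cite{E}, see
\cite[\S5]{V}) reads as follows.

\begin{quote}
If an irreducible inclusion of factors of depth two has a regular operator
valued weight, there is an outer action of a locally compact quantum group on
$P_1$ whose fixed point algebra is $P_0$ and whose crossed product is $P_2$.
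\end{quote}

Suppose now that $\rho$ satisfies (1.1). For each power $\sigma$ of $\rho$, the
space $(\rho,\rho\sigma)$ is a Hilbert space of isometries with support $1$, and
identifies $\rho\sigma$ with a multiple of $\rho$ naturally in $\sigma$. Thus
$\rho$ plays the part of the left regular object of \cite[\S2]{PR} for the
embedding $\sigma\mapsto(\rho,\rho\sigma)$. The link with depth two is familiar
in finite index, and we check that the index is irrelevant.

\stat{2.1 Proposition}{Let $\rho$ satisfy $(1.1)$. Then $\rho(P)\subset P$ is
irreducible of depth two. Any four consecutive terms of its Jones tower are
isomorphic to $\rho^3(P)\subset\rho^2(P)\subset\rho(P)\subset P$. In particular
we may identify
$$P_0'\cap P_3=(\rho^3,\rho^3),\quad P_0'\cap P_2=1_\rho\times(\rho^2,\rho^2),
\quad P_1'\cap P_3=(\rho^2,\rho^2)\times1_\rho.$$}

\pf Take $A$ as in (1.2) with $\sigma=\rho$. The unitary $U:=A^*J_P$ implements
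$\rho$, so $\rho(P)$ acts standardly with conjugation $J_1:=UJ_PU^*=UA$. Since
$AP'A^*=\rho(P)$, we get $J_1P'J_1=U\rho(P)U^*=\rho^2(P)$. Hence
$\rho^2(P)\subset\rho(P)\subset P$ is a basic construction, and so are its
images under the powers of $\rho$. It follows that
$\rho^n(P)\subset\dots\subset P$ is isomorphic to $P_0\subset\dots\subset P_n$
for each $n$, which gives the statements on the tower.

Put $H:=(\rho,\rho^2)$. As $\rho$ is irreducible and $H$ has support $1$, left
multiplication identifies $(\rho^2,\rho^2)$ with $B(H)$. The map
$\psi\otimes\varphi\mapsto\rho(\psi)\varphi$ identifies $H\otimes H$ with
$(\rho,\rho^3)$, which has support $1$ as well. Thus
$(\rho^3,\rho^3)=B(H\otimes H)$, with $\rho((\rho^2,\rho^2))$ acting as
$B(H)\otimes1$. Since $\C\subset B(H)\otimes1\subset B(H\otimes H)$ is a basic
construction, the depth is two.\medskip

We next need a property of crossed products which can be read off from the
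relative commutants. Let $\cA$ and $\hat\cA$ be the von Neumann algebras of a
locally compact quantum group and of its dual, acting on the space $\cH_0$ of
the regular representation. The crossed product by an action
$\beta:B\to\cA\otimes B$ is the algebra $\cA\ltimes B$ generated by $\beta(B)$
and $\hat\cA\otimes1$. We use the following results of \cite{V}.

\begin{description}
\item{a)} The products $(a\otimes1)\beta(x)$, $a\in\hat\cA$, $x\in B$, span a
$\sigma$--weakly dense subspace of $\cA\ltimes B$ (Lemma 3.3).
\item{b)} $\cA\ltimes B$ is the fixed point algebra of the action on
$B(\cH_0)\otimes B$ obtained by perturbing $\id\otimes\beta$ with a cocycle in
$\cA\otimes B(\cH_0)\otimes1$ depending only on the quantum group (Theorems 2.6
and 2.7).
\item{c)} The basic construction for $\beta(B)\subset\cA\ltimes B$ is the crossed
product by the dual action, and the dual action fixes $\beta(B)$ pointwise. If
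$\beta$ is an outer integrable action on a factor, the basic construction for
$B^\beta\subset B$ is $\cA\ltimes B$ (Sections 2 and 5).
\end{description}

\stat{2.2 Proposition}{Suppose that $P_1$ is the crossed product of $P_0$ by an
action of a locally compact quantum group. Then the products $yx$, with
$y\in P_1'\cap P_3$ and $x\in P_0'\cap P_2$, span a $\sigma$--weakly dense
subspace of $P_0'\cap P_3$.}

\pf Applying c) twice, we may write $P_3=\cA\ltimes P_2$ for an action $\beta$ on
$P_2$ fixing $P_1$ pointwise. Thus $P_0$ and $P_1$ sit in $P_3$ as $1\otimes P_0$
and $1\otimes P_1$. Put $F:=P_0'\cap P_2$. Since $\beta(F)$ commutes with
$1\otimes P_0$, $\beta$ restricts to an action on $F$. Using b) for $\beta$ and
for this restriction, we find
$$P_0'\cap P_3=(\cA\ltimes P_2)\cap(B(\cH_0)\otimes F)=\cA\ltimes F.$$
Now apply a) to $\cA\ltimes F$, and note that $\hat\cA\otimes1$ commutes with
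$1\otimes P_1$.

\section{Half--sided Translations on an Injective Factor}

We start from a free field on the light ray with a continuous internal
symmetry. On $\mathfrak h:=L^2(\R,d\theta)\otimes L^2(\R,dq)$ let $j$ be complex
conjugation, and put
$$(t_bf)(\theta,q):=e^{ibe^\theta}f(\theta,q),\qquad
(\delta^{is}f)(\theta,q):=f(\theta-2\pi s,q),$$
$$(w_lf)(\theta,q):=f(\theta,q-l).$$
The real subspace $\mathfrak k:=\ker(1-j\delta^{1/2})$ consists of those
$L^2(\R,dq)$--valued functions in the Hardy space of the strip
$0<\operatorname{Im}\theta<\pi$ which satisfy $\overline{f(\theta+i\pi)}=f(\theta)$.
It is invariant under $t_b$ for $b\geq0$ and under every $w_l$, cf.\
\cite[\S4]{LS}.

Let $\cF$ be the symmetric Fock space over $\mathfrak h$, with vacuum $\Omega_0$
and Weyl operators $W(f)=\exp i(a^*(f)+a(f))$. Thus
$$W(f)W(g)=e^{-i\operatorname{Im}(f,g)}W(f+g),\qquad
(\Omega_0,W(f)\Omega_0)=e^{-\|f\|^2/2}.\eqno(3.1)$$
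Write $T_0(b)$, $\Delta_0$, $J_0$ and $e^{ilZ}$ for the second quantizations of
$t_b$, $\delta$, $j$ and $w_l$, and set $N:=W(\mathfrak k)''$. Then $\Omega_0$ is
cyclic and separating for $N$, the modular data are $\Delta_0$ and $J_0$, and
$N'=W(j\mathfrak k)''$ \cite{EO}. The group $e^{ilZ}$ normalizes $N$ and commutes
with $T_0(b)$, $\Delta_0^{is}$ and $J_0$. Since $w$ and $\delta$ have absolutely
continuous spectrum,
$$\ker Z=\ker(\Delta_0-1)=\C\Omega_0.\eqno(3.2)$$

We now twist two copies of $N$ against each other. This form of twisting is
taken from Tanimoto \cite{Ta} and is closely related to warped convolution
\cite{BLS}. What matters for us is that the internal symmetry fixes only the
vacuum. On $\cH:=\cF\otimes\cF$ put
$$\Omega:=\Omega_0\otimes\Omega_0,\qquad S:=e^{iZ\otimes Z},\qquad
T(b):=T_0(b)\otimes T_0(b),$$
$$M:=(N\otimes1)\vee S(1\otimes N)S^*.$$
When we diagonalize $1\otimes Z$, the operator $S(x\otimes1)S^*$ becomes the
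function $l\mapsto e^{ilZ}xe^{-ilZ}$, and similarly with the factors
interchanged. Hence $S(N'\otimes1)S^*\subset N'\otimes B(\cF)$ and
$S(1\otimes N)S^*\subset B(\cF)\otimes N$. Consequently
$$S(N'\otimes1)S^*\subset M',\qquad 1\otimes N'\subset M'.\eqno(3.3)$$

\stat{3.1 Lemma}{$\Omega$ is cyclic and separating for $M$, with modular data
$\Delta=\Delta_0\otimes\Delta_0$ and $J=S(J_0\otimes J_0)$.}

\pf $S$ is the identity on $\cF\otimes\Omega_0$ and on $\Omega_0\otimes\cF$. So for
$x=(n\otimes1)S(1\otimes m)S^*$ with $n,m\in N$, and
$x'=S(n'\otimes1)S^*(1\otimes m')$ with $n',m'\in N'$,
$$x\Omega=n\Omega_0\otimes m\Omega_0,\qquad
x^*\Omega=S(n^*\Omega_0\otimes m^*\Omega_0),$$
$$x'\Omega=S(n'\Omega_0\otimes m'\Omega_0),\qquad
x'^*\Omega=n'^*\Omega_0\otimes m'^*\Omega_0.$$
By (3.3), $\Omega$ is cyclic for both $M$ and $M'$. Put
$Y:=S(J_0\otimes J_0)(\Delta_0\otimes\Delta_0)^{1/2}$. The vectors $x\Omega$ span
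a core for $Y$ and the vectors $x'\Omega$ span a core for $Y^*$. The first line
therefore shows that the Tomita operator of $M$ extends $Y$, and the second
that its adjoint extends $Y^*$. So it equals $Y$, and the polar decomposition
gives the result.\medskip

Put $D(a):=\Delta^{-i(\log a)/2\pi}$ for $a>0$. As $S$ commutes with $T(b)$, the
relations on $\mathfrak h$ give Borchers' relations
$$D(a)T(b)D(a)^*=T(ab),\qquad JT(b)J=T(-b),\qquad JD(a)J=D(a).\eqno(3.4)$$
We obtain automorphisms $\sigma_a:=\Ad D(a)$ of $M$ and, for $b\geq0$,
endomorphisms $\alpha_b:=\Ad T(b)$ of $M$.

\stat{3.2 Lemma}{$M$ is injective.}

\pf $N'$ is the fixed point algebra of the action $\Ad W$ of the abelian group
$\mathfrak k$ on $B(\cF)$. So $N'$ is injective, and hence so is $N$.

The group $\Ad(e^{ilZ}\otimes1)$ acts on $M$. The crossed product $M\rtimes\R$ can
be realized on $\cF\otimes\cF\otimes L^2(\R)$ as the algebra generated by
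$M\otimes1$ and $C:=\{Z_1+p\}''$, where $p$ generates the translations of
$L^2(\R)$ and $Z_1$, $Z_2$ are the two copies of $Z$. Conjugation by $e^{iZ_2p}$
fixes $N\otimes1\otimes1$ and $C$, and takes $S(1\otimes N)S^*\otimes1$ to
$$\tilde S(1\otimes N\otimes1)\tilde S^*,\qquad \tilde S:=e^{i(Z_1+p)Z_2}.$$
Now $\tilde S$ commutes with $C$, and it normalizes $C\vee(1\otimes N\otimes1)$,
as one sees by diagonalizing $C$. So in the presence of $C$ we may omit
$\tilde S$, and $M\rtimes\R\cong(N\rtimes\R)\otimes N$. This algebra is injective.
Since $M$ is its fixed point algebra under the dual action of the amenable
group $\R$, $M$ is injective too.\medskip

The twist has destroyed all local operators. To prove this we use the method
of Lechner and Scotford \cite[\S3]{LS}, who obtain the vacuum projection from
weak limits of operators receding to infinity on both sides. Our operators can
be chosen almost invariant under translations and dilations, and this allows us
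to treat a whole family of endomorphisms at once.

\stat{3.3 Theorem}{Let $X$ be a standard $\sigma$--finite measure space, and let
$a:X\to(0,\infty)$ and $b:X\to[0,\infty)$ be measurable. For $m\in M$, let
$\gamma(m)\in M\otimes L^\infty(X)$ be the function
$x\mapsto\sigma_{a(x)}\alpha_{b(x)}(m)$. Then
$$\gamma(M)'\cap\big(M\otimes B(L^2(X))\big)\subset1\otimes B(L^2(X)).$$}

\pf Fix a real unit vector $h\in L^2(\R,dq)$, and set $f_n:=k_n\otimes h$, where
$$k_n(\theta):=c_n\exp\big(-(\theta+n^2-i\pi/2)^2/n^2\big)$$
and $c_n>0$ makes $k_n$ a unit vector. Then $f_n\in\mathfrak k$. In the variable
$y=(\theta+n^2)/n$, $k_n$ is a positive multiple of $e^{-y^2}e^{i\pi y/n}$. So up
to an error tending to zero in norm, $k_n$ is a real Gaussian of width $n$
centred at $-n^2$. Writing $g(x)$ for the unitary on $\mathfrak h$ corresponding
to $D(a(x))T(b(x))$, we conclude that
$$f_n\to0\ \text{weakly},\qquad \|jf_n-f_n\|\to0,\qquad
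\|g(x)f_n-f_n\|\to0,\quad x\in X.\eqno(3.5)$$

Let $z\in M\otimes B(L^2(X))$ commute with $\gamma(M)$. By (3.3), $z$ commutes with
the unitaries
$$V_n:=\gamma(W(f_n)\otimes1)^*\,\big(S(W(jf_n)\otimes1)S^*\otimes1\big).$$
Diagonalize $L^\infty(X)$ and $1\otimes Z$. Then $V_n$ becomes the function
$$(x,l)\mapsto W(g(x)f_n)^*\,W(w_ljf_n)
=e^{i\operatorname{Im}(g(x)f_n,\,w_ljf_n)}\,W(w_ljf_n-g(x)f_n),$$
with values in the operators on the first copy of $\cF$. By (3.5) the phase
tends to $1$, because $(h,w_lh)$ is real. The argument of the last Weyl operator
tends weakly to zero, and its norm tends to $\|w_lh-h\|$. Evaluating between
vectors $W(f)\Omega_0$ by means of (3.1), we see that for each $(x,l)$ the
operator converges weakly to the scalar
$$\phi(l):=\exp(-\|w_lh-h\|^2/2).$$
By dominated convergence, $V_n\to1\otimes\phi(Z)\otimes1$ weakly, so $z$ commutes
with this operator. Now $\phi(l)=1$ only for $l=0$. By (3.2), $z$ therefore
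commutes with $1\otimes e_0\otimes1$, where $e_0$ is the projection onto
$\C\Omega_0$.

In the same way $z$ commutes with
$$\gamma(S(1\otimes W(f_n))S^*)^*\,(1\otimes W(jf_n)\otimes1).$$
On diagonalizing $Z\otimes1$ this becomes $(x,l)\mapsto W(w_lg(x)f_n)^*W(jf_n)$,
and it converges weakly to $\phi(Z)\otimes1\otimes1$. So $z$ commutes with
$e_0\otimes1\otimes1$ as well. Hence each slice $m=(\id\otimes\omega)(z)\in M$
commutes with $e_0\otimes e_0$, and $m\Omega\in\C\Omega$. As $\Omega$ is separating,
$m$ is a scalar, which proves the theorem.\medskip

Taking $X$ to be a point, we see that $M$ is a factor and that
$\alpha_b(M)'\cap M=\C$. The only vectors fixed by $\Delta$ are the multiples of
$\Omega$, so the vacuum state has trivial centralizer and $M$ is of type III$_1$
\cite{L1}. We record the outcome.

\stat{3.4 Corollary}{$\alpha_1(M)\subset M$ is a half--sided modular inclusion of
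injective factors of type {\rm III}$_1$ with trivial relative commutant.}

\section{Conjugation and Fusion Rules}

Let $K$ be either $\R$, with its usual topology, or a countable subfield of
$\R$, with the discrete topology. Let $\Gamma$ be the multiplicative group of
positive elements of $K$, equipped with Haar measure. Note that $\Gamma$ is
closed under addition. We put $L:=L^2(\Gamma)$ and $(\lambda_a\eta)(b):=\eta(b/a)$.

Let $P=P_K$ be the crossed product $M\rtimes_\sigma\Gamma$. It is generated on
$\cK:=L^2(\Gamma,\cH)$ by the operators
$$(m\xi)(r):=\sigma_r(m)\xi(r),\qquad (u_a\xi)(r):=\xi(ra),\qquad
m\in M,\ a\in\Gamma.$$
It is injective and properly infinite. By \cite{H1} it acts standardly, with
conjugation $(J_P\xi)(r)=D(r)J\xi(r^{-1})$, and so
$$(J_PmJ_P\xi)(r)=JmJ\,\xi(r),\qquad
(J_Pu_aJ_P\xi)(r)=D(a)\xi(r/a).\eqno(4.1)$$
We first carry Theorem 3.3 over to $P$.

\stat{4.1 Lemma}{Let $X$ and $b:X\to[0,\infty)$ be as in Theorem 3.3. Regard the
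functions $x\mapsto\alpha_{b(x)}(m)$, $m\in M$, as elements of
$P\otimes L^\infty(X)$. Their commutant in $P\otimes B(L^2(X))$ consists of the
operators $1\otimes t$, where $t$ commutes with all bounded functions of $b$. In
particular, $P$ is a factor.}

\pf These operators clearly lie in the commutant. Conversely, let $z$ be in the
commutant. As an operator on $\cH\otimes L^2(\Gamma\times X)$, it belongs to
$M\otimes B(L^2(\Gamma\times X))$ and commutes with the functions
$(r,x)\mapsto\sigma_r\alpha_{b(x)}(m)$. By Theorem 3.3, $z=1\otimes z_0$.

Taking matrix elements in $\cH$, we see that $z_0$ commutes with multiplication
by $(\xi,D(r)T(b(x))m\Omega)$ for $\xi\in\cH$, $m\in M$. The operator $D(r)T(b)$
determines $r$ and $b$, so countably many of these continuous functions of
$(r,b)$ separate points. Hence $z_0$ commutes with all bounded Borel functions
of $r$ and $b(x)$. Moreover $z$ commutes with
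$J_Pu_aJ_P\otimes1=D(a)\otimes\lambda_a\otimes1$, so $z_0$ commutes with
$\lambda_a\otimes1$. As $L^\infty(\Gamma)$ and $\lambda$ generate $B(L^2(\Gamma))$,
$z_0$ has the required form. The last assertion is the case where $X$ is a point
and $b=0$.\medskip

It is convenient to begin with the antilinear arrow and let it define the
endomorphism. On $\cK\otimes L=L^2(\Gamma\times\Gamma,\cH)$ put
$$(A_1\xi)(r,b):=D(r)T(b)J\,\xi(r^{-1},rb).$$

\stat{4.2 Proposition}{$A_1$ is an antiunitary involution. The formula
$$\rho_1(x):=A_1(J_PxJ_P\otimes1)A_1$$
defines a normal unital $^*$--homomorphism $\rho_1:P\to P\otimes B(L)$, and
$$\rho_1(m)=\big(b\mapsto\alpha_b(m)\big),\qquad
\rho_1(u_a)=u_a\otimes\lambda_a.\eqno(4.2)$$}

\pf The map $(r,b)\mapsto(r^{-1},rb)$ is an involution preserving Haar measure.
By (3.4),
$$J\,D(r^{-1})T(rb)\,J=D(r^{-1})T(-rb)=(D(r)T(b))^*.\eqno(4.3)$$
Hence $A_1$ is antiunitary and $A_1^2=1$. From (4.1) and (4.3) we get
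\begin{align*}
(\rho_1(m)\xi)(r,b)&=D(r)T(b)\,m\,JD(r^{-1})T(rb)J\,\xi(r,b)
=\sigma_r(\alpha_b(m))\,\xi(r,b),\\
(\rho_1(u_a)\xi)(r,b)&=D(r)T(b)J\,D(a)\,(A_1\xi)((ra)^{-1},rb)\\
&=D(r)T(b)\,JD(r^{-1})T(rb)J\,\xi(ra,b/a)=\xi(ra,b/a).
\end{align*}
This is (4.2). Since $b>0$, $\alpha_b(m)$ lies in $M$. So the generators of $P$
are mapped into $P\otimes B(L)$, completing the proof.\medskip

Choose an orthonormal basis $(e_i)$ of $L$, and isometries $v_i\in P$ with
$\sum v_iv_i^*=1$. Define a unitary $v:\cK\otimes L\to\cK$ by
$v(\xi\otimes e_i):=v_i\xi$, and an endomorphism $\rho=\rho_K$ of $P$ by
$$\rho(x):=v\rho_1(x)v^*=\sum_{i,k}v_i\,\rho_1(x)_{ik}\,v_k^*.$$
Since $v(x'\otimes1)v^*=x'$ for $x'\in P'$, the involution $A:=vA_1v^*$ satisfies
(1.2) with $\sigma=\rho$. Thus {\it $\rho$ is self--conjugate.}

To describe the powers of $\rho$, let $\pi$ be the unitary representation on $L$
of the affine group $\R\rtimes\Gamma$ in which $y\in\R$ acts as multiplication by
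$e^{iyb}$ and $\Gamma$ acts by $\lambda$. It is irreducible, and for $K=\R$ it is
the positive energy representation of the $ax+b$ group. Its tensor power
$\pi^n$ acts on $L^n=L^2(\Gamma^n)$. An operator lies in $(\pi^r,\pi^s)$ precisely
when it intertwines the diagonal dilations and the bounded functions of the sum
of the coordinates. For $n=0$ the space $\Gamma^n$ is a point and the sum is
zero.

\stat{4.3 Theorem}{The full tensor subcategory of endomorphisms of $P$ with
objects $\rho^n$, $n\geq0$, is isomorphic, as a tensor $W^*$--category, to the
category of tensor powers of $\pi$.}

\pf Define $\rho_n:P\to P\otimes B(L^n)$ by $\rho_0:=\id$ and
$\rho_{n+1}:=(\rho_1\otimes\id)\rho_n$. By (4.2),
$$\rho_n(m)=\big((b_1,\dots,b_n)\mapsto\alpha_{b_1+\dots+b_n}(m)\big),\qquad
\rho_n(u_a)=u_a\otimes\lambda_a^{\otimes n}.$$
Apply Lemma 4.1 to the disjoint union of $\Gamma^r$ and $\Gamma^s$, with $b$ the sum
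of the coordinates, and look at an off--diagonal corner. We find that the
elements of $P\otimes B(L^r,L^s)$ intertwining $\rho_r$ and $\rho_s$ on $M$ are
the $1\otimes t$, where $t$ intertwines the functions of the sum. They intertwine
on all of $P$ if and only if $t\in(\pi^r,\pi^s)$.

For a multi--index $I=(i_1,\dots,i_n)$ put
$v_I:=\rho^{n-1}(v_{i_n})\cdots\rho(v_{i_2})v_{i_1}$. For fixed $n$ these are
isometries with $\sum v_Iv_I^*=1$, and
$$v_{(i,I)}=\rho(v_I)v_i,\qquad v_{(I,i)}=\rho^n(v_i)v_I.\eqno(4.4)$$
The first identity gives $\rho^n(x)=\sum v_I\,\rho_n(x)_{II'}\,v_{I'}^*$ by
induction. Therefore
$$t\mapsto\hat t:=\sum t_{II'}\,v_Iv_{I'}^*$$
is a $^*$--functor mapping $(\pi^r,\pi^s)$ bijectively onto $(\rho^r,\rho^s)$.
Finally, by (4.4),
$$\widehat{1\otimes t}=\rho(\hat t),\qquad
\widehat{t\otimes1}=\sum_i\rho^s(v_i)\,\hat t\,\rho^r(v_i)^*=\hat t,$$
so the functor preserves tensor products.\medskip

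In particular the category has a permutation symmetry. Note that modular theory
assigns to $\pi$ the conjugate $\pi$ itself, whereas the contragredient of $\pi$
has negative energy and does not belong to the category.

\stat{4.4 Corollary}{$\rho$ satisfies $(1.1)$. Furthermore, $P$ is generated as a
von Neumann algebra by $\rho(P)$ and $(\rho^2,\rho^2)$.}

\pf $\rho$ is irreducible because $\pi$ is. The map
$(b_1,b_2)\mapsto(b_1+b_2,b_1/b_2)$ is a bijection of $\Gamma^2$. It preserves Haar
measure, since $b_1+b_2=b_2(1+b_1/b_2)$. In the new coordinates $\pi^2$ acts on
the first variable only. So $\pi^2\simeq\pi\otimes1_L$, and $\rho^2$ is an infinite
multiple of $\rho$.

Use the isometries $v_{(i,k)}$ to identify $P$ with $P\otimes B(L)\otimes B(L)$.
Then $\rho(P)$ becomes $\rho_1(P)\otimes B(L)$, and $(\rho^2,\rho^2)$ contains the
flip of $L\otimes L$. The algebra they generate is thus $Q\otimes B(L^2)$, where
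$Q\subset P$ contains the slices of $\rho_1(P)$. Hence $Q$ contains $u_a$ and
$\alpha_b(m)$ for $a,b\in\Gamma$ and $m\in M$. Letting $b\to0$ gives $Q=P$.

\section{Depth Two without Quantum Groups}

So far the tower of $\rho(P)\subset P$ looks like that of a crossed product. The
inclusion is irreducible of depth two, $P_0'\cap P_3$ is a type I factor, and
$P_2$ is generated by $P_1$ and $P_0'\cap P_2$. The difference comes from the fact
that, of three positive numbers, at most one can exceed the sum of the other
two.

\stat{5.1 Lemma}{The products $(s\times1_\rho)\circ(1_\rho\times t)$, with
$s,t\in(\rho^2,\rho^2)$, do not span a $\sigma$--weakly dense subspace of
$(\rho^3,\rho^3)$.}

\pf By Theorem 4.3 we may replace $\rho$ by $\pi$. Let $p$ and $q$ be the
projections on $L^2(\Gamma^3)$ corresponding to the sets
$$\{b_1>b_2+b_3\}\qquad\text{and}\qquad\{b_3>b_1+b_2\}.$$
They are non--zero and $pq=0$. Elements of $(\pi^2,\pi^2)$ commute with functions
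of the sum of the two variables. So $s\otimes1$ commutes with $q$, $1\otimes t$
commutes with $p$, and
$$q\,(s\otimes1)(1\otimes t)\,p=(s\otimes1)\,qp\,(1\otimes t)=0.$$
Thus $qzp=0$ for every $z$ in the closed span. But the unitary $z$ interchanging
$b_1$ and $b_3$ lies in $(\pi^3,\pi^3)$ and satisfies $qzp=zp\neq0$.\medskip

Recall that a factor is {\it McDuff} if it is isomorphic to its tensor product
with the hyperfinite II$_1$ factor. By the classification of injective factors
\cite{C}, \cite{H3}, those not of type I are McDuff. We can now prove the main
result.

\stat{5.2 Theorem}{Let $Q$ be an injective factor of type {\rm II}$_\infty$ or
{\rm III}, or more generally any properly infinite McDuff factor. Then $Q$ has an
endomorphism $\rho$ satisfying $(1.1)$ with the following properties.
\begin{description}
\item{\rm a)} $\rho(Q)\subset Q$ is irreducible of depth two and has an operator
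valued weight.
\item{\rm b)} No step of its Jones tower is a crossed product by an action of a
locally compact quantum group.
\item{\rm c)} $\rho(Q)$ is not the fixed point algebra of an outer integrable
action of a locally compact quantum group on $Q$.
\item{\rm d)} No operator valued weight from $Q$ to $\rho(Q)$ is regular.
\end{description}}

\pf Take $K=\R$. Then $P_\R$ is the crossed product of the injective III$_1$
factor $M$ by its modular group, so it is the injective factor of type
II$_\infty$ \cite{C}. Hence $Q\cong P_\R\otimes Q$, and we let
$\rho:=\rho_\R\otimes\id$. An intertwiner between powers of $\rho$ commutes with
$1\otimes Q$, so
$$(\rho^r,\rho^s)=(\rho_\R^r,\rho_\R^s)\otimes1.$$
The antiunitary $A\otimes J_Q$ shows that $\rho$ is self--conjugate. Thus (1.1) and
Lemma 5.1 hold for $\rho$.

Since $P_\R$ and $\rho_\R(P_\R)$ are both semifinite, there is an operator valued
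weight $E$ between them \cite{H2}. Then $E\otimes\id$ and Proposition 2.1 give a).

If some step $P_k\subset P_{k+1}$ were a crossed product, we could apply
Proposition 2.2 to $P_k\subset\dots\subset P_{k+3}$. By Proposition 2.1 the
conclusion would contradict Lemma 5.1. This proves b).

If c) or d) failed, $P_1\subset P_2$ would be a crossed product, by the result of
Vaes or that of Enock and Nest recalled in Section 2. This is excluded by b),
completing the proof.\medskip

For countable $K$, even the existence of an operator valued weight fails. To see
this, let $\rho$ be any endomorphism of a factor $Q$, choose a weight $\varphi$
on $Q$, and put
$$\mathcal T(\rho):=\{s\in\R:\ \sigma^\varphi_s\,\rho\,\sigma^\varphi_{-s}\simeq\rho\}.$$
By Connes' cocycle theorem this set does not change if either of the two modular
groups is replaced by that of another weight. It therefore depends only on the
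isomorphism class of the inclusion $\rho(Q)\subset Q$. If there is an operator
valued weight $E$ from $Q$ to $\rho(Q)$, then $\psi:=\varphi\circ\rho^{-1}\circ E$
satisfies $\sigma_s^\psi\rho=\rho\,\sigma_s^\varphi$ \cite{H2}, and so
$\mathcal T(\rho)=\R$.

\stat{5.3 Lemma}{If $K$ is countable, then
$\mathcal T(\rho_K)=(2\pi)^{-1}\log\Gamma$.}

\pf Let $\varphi$ be the weight on $P$ dual to the vacuum state of $M$, and put
$c:=e^{-2\pi s}$. Then $\sigma^\varphi_s$ acts as $\sigma_c$ on $M$ and fixes each
$u_a$. By (3.4) and (4.2), the homomorphism
$\rho_1^c:=(\sigma^\varphi_s\otimes\id)\rho_1\sigma^\varphi_{-s}$ is given by
$$\rho_1^c(m)=\big(b\mapsto\alpha_{cb}(m)\big),\qquad
\rho_1^c(u_a)=u_a\otimes\lambda_a.$$
The isometries $v_i$ and $\sigma^\varphi_s(v_i)$ identify
$(\rho,\sigma_s^\varphi\rho\,\sigma_{-s}^\varphi)$ with the space of intertwiners
from $\rho_1$ to $\rho_1^c$ in $P\otimes B(L)$. Apply Lemma 4.1 to two copies of
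$\Gamma$. It shows that these intertwiners are the $1\otimes t$, where $t$ commutes
with $\lambda$ and $t\,f(b)=f(cb)\,t$ for all bounded Borel functions $f$. If
$c\in\Gamma$, the unitary $\lambda_{1/c}$ is such an operator. If $c\notin\Gamma$,
taking for $f$ the characteristic function of $\Gamma$ gives $t=0$.

\stat{5.4 Theorem}{The injective factor $R_\infty$ of type {\rm III}$_1$ has a
continuum of endomorphisms $\rho$ satisfying $(1.1)$ such that the inclusions
$\rho(R_\infty)\subset R_\infty$ are pairwise non--isomorphic and admit no operator
valued weight. These inclusions are irreducible of depth two and have properties
{\rm b)} and {\rm c)} of Theorem 5.2.}

\pf For each countable subfield $K$ of $\R$, the factor $P_K\otimes R_\infty$ is
injective of type III$_1$, hence isomorphic to $R_\infty$ \cite{H3}. Put
$\rho:=\rho_K\otimes\id$. Then (1.1), depth two, b) and c) follow as in the proof
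of Theorem 5.2. Using a product weight, we get
$\mathcal T(\rho)=\mathcal T(\rho_K)$. By Lemma 5.3 this set is countable, so there
is no operator valued weight. It also determines $K$, and $\R$ has a continuum of
countable subfields.\medskip

We finally return to multiplicative unitaries. As in \cite{Cu} and \cite{L3}, one
arises by comparing the two ways of identifying $(\rho,\rho^3)$ with
$H\otimes H$, where $H=(\rho,\rho^2)$. Theorem 4.3 allows us to write it down.
The coordinate $b_1/(b_1+b_2)$ identifies $H$ with $L^2(I)$, where
$I:=K\cap(0,1)$ carries the image of the Haar measure of the ratio $b_1/b_2$. Put
$c:=b_1+b_2+b_3$. The two bracketings of this sum give the coordinates
$$(x,y)=\Big(\frac{b_1}{b_1+b_2},\ \frac{b_1+b_2}{c}\Big),\qquad
(x',y')=\Big(\frac{b_1}{c},\ \frac{b_2}{b_2+b_3}\Big),$$
and the change of coordinates is the unitary
$$(V\xi)(x,y)=\xi\Big(xy,\ \frac{y(1-x)}{1-xy}\Big).$$
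It is multiplicative, since both sides of the pentagon equation describe the
passage between the extreme bracketings of a sum of four terms. This is the
substitution in the five--term relation for the dilogarithm. Pentagonal
transformations of this kind are well known, see \cite{KS} and \cite{BSV}, and no
novelty is claimed for $V$ itself. What is new is that it arises from a
self--conjugate sector.

\stat{5.5 Proposition}{Neither leg of $V$ has self--adjoint weak closure.}

\pf Let $e$ be the projection corresponding to $I\cap(1/2,1)$. Since $x'<x$, $V$
maps the range of $e\otimes1$ into itself. So the range of $e$ is invariant under
the slices $(\id\otimes\omega)(V)$. If their weak closure were self--adjoint,
$e\otimes1$ would commute with $V$. This is false, as the set $\{x'<1/2<x\}$ has
positive measure. The other leg is treated in the same way, using $y'<y$.\medskip

It is observed in \cite[\S5]{PR} that, if a multiplicative unitary is
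self--conjugate by means of a closed antilinear operator, then its first leg is
$^*$--invariant. So $V$ is not self--conjugate in that sense, although the regular
object from which it comes is self--conjugate in the sense of \cite[\S4]{PR}. The
two notions are thus different, and the conjugation provided by modular theory
cannot replace an analytic hypothesis. Our examples say nothing against the
stronger notion. Nor do we know whether an irreducible inclusion of depth two
satisfying the conclusion of Proposition 2.2 must come from a locally compact
quantum group.

\begin{thebibliography}{BSV}

\bibitem[BS]{BS} S. Baaj, G. Skandalis, Unitaires multiplicatifs et dualit\'e pour
les produits crois\'es de $C^*$--alg\`ebres, Ann. Sci. \'Ecole Norm. Sup. {\bf 26}
(1993), 425--488.

\bibitem[BSV]{BSV} S. Baaj, G. Skandalis, S. Vaes, Non--semi--regular quantum groups
coming from number theory, Commun. Math. Phys. {\bf 235} (2003), 139--167.

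\bibitem[Bo]{Bo} H.--J. Borchers, The CPT--theorem in two--dimensional theories of
local observables, Commun. Math. Phys. {\bf 143} (1992), 315--332.

\bibitem[BLS]{BLS} D. Buchholz, G. Lechner, S.J. Summers, Warped convolutions,
Rieffel deformations and the construction of quantum field theories, Commun.
Math. Phys. {\bf 304} (2011), 95--123.

\bibitem[C]{C} A. Connes, Classification of injective factors, Ann. of Math.
{\bf 104} (1976), 73--115.

\bibitem[Cu]{Cu} J. Cuntz, Regular actions of Hopf algebras on the $C^*$--algebra
generated by a Hilbert space, in: Operator algebras, mathematical physics, and
low--dimensional topology, A K Peters, 1993, 87--100.

\bibitem[D]{D} M.--C. David, Paragroupe d'Adrian Ocneanu et alg\`ebre de Kac,
Pacific J. Math. {\bf 172} (1996), 331--363.

\bibitem[EO]{EO} J.--P. Eckmann, K. Osterwalder, An application of Tomita's theory
of modular Hilbert algebras: duality for free Bose fields, J. Funct. Anal.
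{\bf 13} (1973), 1--12.

\bibitem[E]{E} M. Enock, Inclusions irr\'eductibles de facteurs et unitaires
multiplicatifs II, J. Funct. Anal. {\bf 154} (1998), 67--109.

\bibitem[EN]{EN} M. Enock, R. Nest, Irreducible inclusions of factors,
multiplicative unitaries, and Kac algebras, J. Funct. Anal. {\bf 137} (1996),
466--543.

\bibitem[H1]{H1} U. Haagerup, On the dual weights for crossed products of von
Neumann algebras I, Math. Scand. {\bf 43} (1978), 99--118.

\bibitem[H2]{H2} U. Haagerup, Operator valued weights in von Neumann algebras I, II,
J. Funct. Anal. {\bf 32} (1979), 175--206; {\bf 33} (1979), 339--361.

\bibitem[H3]{H3} U. Haagerup, Connes' bicentralizer problem and uniqueness of the
injective factor of type III$_1$, Acta Math. {\bf 158} (1987), 95--148.

\bibitem[HO]{HO} R. Herman, A. Ocneanu, Index theory and Galois theory for infinite
index inclusions of factors, C. R. Acad. Sci. Paris {\bf 309} (1989), 923--927.

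\bibitem[KS]{KS} R.M. Kashaev, S.M. Sergeev, On pentagon, ten--term, and tetrahedron
relations, Commun. Math. Phys. {\bf 195} (1998), 309--319.

\bibitem[KV]{KV} J. Kustermans, S. Vaes, Locally compact quantum groups, Ann. Sci.
\'Ecole Norm. Sup. {\bf 33} (2000), 837--934.

\bibitem[LS]{LS} G. Lechner, C. Scotford, Deformations of half--sided modular
inclusions and non--local chiral field theories, arXiv:2111.03172.

\bibitem[L1]{L1} R. Longo, Notes on algebraic invariants for non--commutative
dynamical systems, Commun. Math. Phys. {\bf 69} (1979), 195--207.

\bibitem[L2]{L2} R. Longo, Index of subfactors and statistics of quantum fields II,
Commun. Math. Phys. {\bf 130} (1990), 285--309.

\bibitem[L3]{L3} R. Longo, A duality for Hopf algebras and for subfactors I, Commun.
Math. Phys. {\bf 159} (1994), 133--150.

\bibitem[LTU]{LTU} R. Longo, Y. Tanimoto, Y. Ueda, Free products in AQFT,
arXiv:1706.06070.

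\bibitem[PR]{PR} C. Pinzari, J.E. Roberts, Regular objects, multiplicative unitaries
and conjugation, Internat. J. Math. {\bf 13} (2002), 625--665.

\bibitem[Sz]{Sz} W. Szyma\'nski, Finite index subfactors and Hopf algebra crossed
products, Proc. Amer. Math. Soc. {\bf 120} (1994), 519--528.

\bibitem[Ta]{Ta} Y. Tanimoto, Construction of two--dimensional quantum field models
through Longo--Witten endomorphisms, Forum Math. Sigma {\bf 2} (2014), e7.

\bibitem[V]{V} S. Vaes, The unitary implementation of a locally compact quantum
group action, J. Funct. Anal. {\bf 180} (2001), 426--480; arXiv:math/0005262.

\end{thebibliography}

\end{document}
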